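\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}[1]{H^{m,#1}_{q,p,w}(T)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Evolution equations with arbitrary L\'evy generators]{Maximal regularity for time-fractional evolution equations with arbitrary L\'evy generators in weighted mixed-norm Sobolev spaces}
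\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35B65, 47G20, 47A60, 46B70}
\keywords{Caputo derivative, L\'evy generator, maximal regularity, dimension-free estimate, imaginary powers, Muckenhoupt weight, trace theorem}

\begin{abstract}
We study the equation $\partial_t^\alpha u=-\psi(t,D)u+f$, $0<\alpha\le1$, where $-\psi(t,D)$ is a measurable family of L\'evy generators on $\R^d$. Let $m$ be any L\'evy symbol. We prove that the best constant in the estimate of $m(D)u$ by $f$ in $L_q(w\,\mathrm{d}t;L_p)$ is comparable to its value for $p=q=2$ and $w=1$. The comparison depends only on $p$, $q$ and the $A_q$ characteristic of $w$. This yields a necessary and sufficient condition for solvability, which holds whenever the symbols are elliptic. No scaling, symmetry or product structure is needed. We also determine the admissible initial data, including the critical case $\alpha q=1$. The result contains the theorem of Choi, Kang, Park and Seo on space-time anisotropic non-local operators. For every $\alpha\in(1,2)$, we show that an elliptic, time-measurable coefficient can cause an infinite loss of derivatives.
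\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and goals}
A particle that is subject to trapping, and that jumps according to different laws in different groups of coordinates, is described by
\begin{equation}\label{eq:model}
\partial_t^\alpha u=\sum_{i=1}^{\ell}\phi_i(\Delta_{x_i})u+f,\qquad u(0)=u_0 .
\end{equation}
Here $x=(x_1,\dots,x_\ell)\in\R^{d_1}\times\dots\times\R^{d_\ell}=\R^d$, the $\phi_i$ are Bernstein functions, and the spatial operator has the symbol $-m_{\vec\phi}$, where $m_{\vec\phi}(\xi)=\sum_i\phi_i(|\xi_i|^2)$. J.-H. Choi, J. Kang, D. Park and J. Seo \cite[Theorem 2.10]{CKPS} proved maximal $L_q(L_p)$-regularity for \eqref{eq:model} when $0<\alpha\le1$, under the weak lower scaling condition
\begin{equation}\label{eq:wls}
\phi_i(R)/\phi_i(r)\ge c_0(R/r)^{\delta_0},\qquad 0<r<R<\infty .
\end{equation}
Their constants depend on $\alpha,d,\ell,c_0,\delta_0$, and they take $u_0=0$ when $\alpha q\le1$.

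We ask how much of this structure maximal regularity requires. We replace \eqref{eq:model} by
\begin{equation}\label{eq:main}
\partial_t^\alpha u=-\psi(t,D)u+f\quad\text{in }(0,T)\times\R^d,\qquad u(0)=u_0,
\end{equation}
where each $-\psi(t,D)$ generates a L\'evy process and the dependence on $t$ is only measurable. Regularity is measured by a fixed L\'evy generator $-m(D)$. The article has four goals.
\begin{itemize}
\item Characterize the pairs $(\psi,m)$ for which \eqref{eq:main} has maximal regularity in $L_q(w\dd t;L_p)$, for $1<p,q<\infty$ and $w\in A_q$.
\item Obtain constants that are independent of the dimension, of $\alpha$, and of the shape of the symbols.
\item Find all admissible initial data, for every value of $\alpha q$.
\item Show that the range $0<\alpha\le1$ cannot be enlarged.
\end{itemize}

\subsection{Historical Results}
We describe the results closest to ours. Further references are given in \cite{CKPS,DR26}.

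\emph{Equations with a fractional time derivative.}
For second-order operators, I. Kim, K.-H. Kim and S. Lim \cite{KKL} developed an $L_q(L_p)$-theory with $\alpha\in(0,2)$. H. Dong and D. Kim \cite{DK19,DK21} allowed time-measurable coefficients when $\alpha<1$. For $\alpha\in(1,2)$, H. Dong and Y. Liu \cite{DL22} treated coefficients of small mean oscillation. Time-independent non-local operators were studied through kernel estimates in \cite{KPR,KP,CKPS}. Time-measurable kernels comparable to $|y|^{-d-\sigma}$ were treated in $L_p$ in \cite{DL23}. Recently, H. Dong and J. Ryu \cite{DR26} obtained mixed-norm estimates, with weights in time and space, for nondegenerate time-measurable kernels bounded by a multiple of $|y|^{-d-\sigma}$.

Time-independent operators are also accessible by abstract methods \cite{Pruss,Zacher}. For instance, the Marcinkiewicz multiplier theorem gives $m_{\vec\phi}(D)$ a bounded $H^\infty$-calculus of angle zero without \eqref{eq:wls}, with dimension-dependent bounds. We therefore do not regard the removal of \eqref{eq:wls} from the constant-coefficient problem, taken alone, as our main contribution.

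\emph{Parabolic equations with general L\'evy measures.}
Let $\alpha=1$. X. Zhang \cite{Zhang} and J.-H. Choi and I. Kim \cite{CK} considered L\'evy measures that dominate a fixed nondegenerate one. The anisotropic case with measurable coefficients is treated in \cite{CKP24} under \eqref{eq:wls}. The paper \cite{CKP26} allows $x$-dependent coefficients for operators associated with one weakly scaling Bernstein function. H. Dong and J. Ryu \cite{DR25} proved $L_p$-solvability for singular time-measurable L\'evy measures of a fixed order $\sigma$, and weighted mixed-norm estimates when $d=1$ and $\sigma>1$. They also showed that spatial $A_p$ weights cannot be allowed in general. We consider neither spatial weights nor $x$-dependent coefficients.

\emph{Dimension-free estimates.}
Martingale transforms give dimension-free $L_p$-bounds for the quotient of two symmetric L\'evy symbols when one L\'evy \emph{measure} is dominated by the other \cite{BB,BBB}. Corollary \ref{cor:elliptic} below has a larger constant, but it needs only domination of the \emph{symbols}, and no symmetry.

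\subsection{Description of Approaches}
The processes considered here need not have transition densities, so heat kernel estimates are unavailable. The proof has three parts.

The first part passes from $L_2$ to $L_p$ (Section \ref{sec:comparison}). The operators $A=m(D)$ and $B=\partial_t^\alpha+\psi(t,D)$ commute, although the two summands of $B$ do not. For $\alpha\le1$, both $-A$ and $-B$ generate positive contraction semigroups. By transference, $A^zB^{-z}$ is then bounded on every $L_r$, $1<r<\infty$, when $\re z=0$. By commutativity, an $L_2$-bound for $AB^{-1}$ gives an $L_2$-bound on the line $\re z=k$, for \emph{every} positive integer $k$. If $k$ is large, the point $z=1$ is relatively close to the imaginary axis, and interpolation reaches any prescribed $p$. Interpolation of imaginary powers of Markov generators goes back to E. M. Stein \cite{Stein70} and M. Cowling \cite{Cowling}. Here it is applied to a commuting pair, one member of which is the whole space-time operator.

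The second part changes the time exponent and inserts the weight (Section \ref{sec:maxreg}). We use the cut-off identity of \cite[Lemma 3.6]{DK19} and a good-$\lambda$ argument of the type in \cite{AM}. A similar extension in the time direction is proved in \cite[Theorem 3.1]{DR26} for the operators considered there. Our version is uniform in $\alpha$ and may start from a weighted estimate, which gives the necessity of our condition.

The third part concerns initial data (Section \ref{sec:trace}). As in \cite{CLSW}, we describe them by a weighted norm of a $K$-functional; see also \cite{KW}. A resolvent serves as the extension operator. It satisfies a pointwise bound in $t$, so no value of $\alpha q$ is exceptional.

The counterexample for $\alpha>1$ (Section \ref{sec:counter}) is a parametric resonance. It is modelled on the phenomenon found for the wave equation by F. Colombini, E. De Giorgi and S. Spagnolo \cite{CDS}.

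\subsection{Notations}
We write $L_p=L_p(\R^d;\bC)$, $p'=p/(p-1)$ and $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\dd x$. The operator norm on an $L_r$-space is $\|\cdot\|_{r\to r}$. For a Banach space $X$, we put $L_{q,w}(X)=L_q((0,T),w\dd t;X)$ and omit $w$ when $w=1$. Functions on $(0,T)$ are extended by zero. The uncentered Hardy--Littlewood maximal operator on $\R$ is $\bM$. A weight $w$ on $\R$ belongs to $A_q$ if
\[
[w]_q:=\sup_J\Big(\fint_Jw\Big)\Big(\fint_Jw^{1-q'}\Big)^{q-1}<\infty ,
\]
where $J$ runs over bounded intervals. We use three standard facts about such weights \cite[Chapter 7]{Grafakos}. The operator $\bM$ is bounded on $L_q(\R,w\dd t)$. We have $w\in A_{q/r}$ for some $r\in(1,q)$. Finally, for some $s>1$,
\begin{equation}\label{eq:RH}
\Big(\fint_Jw^s\Big)^{1/s}\le C\fint_Jw,\qquad\text{and hence}\qquad \frac{w(E)}{w(J)}\le C\Big(\frac{|E|}{|J|}\Big)^{1/s'}\quad(E\subset J).
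\end{equation}
All constants and exponents in these facts are controlled by $q$ and $[w]_q$.

\section{Main Results}

\subsection{Definition of the Operators}\

$\bullet$ \textbf{Operators in time.}
For $\alpha>0$, let
\[
I^\alpha g(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}g(s)\dd s .
\]
For $0<\alpha\le1$, the relations $\partial_t^\alpha y=g$, $y(0)=y_0$ mean that $y=y_0+I^\alpha g$. Suppose that $\alpha<1$ and that $y$ is absolutely continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. Then $g=I^{1-\alpha}y'$, and integration by parts gives
\begin{equation}\label{eq:marchaud}
\partial_t^\alpha y(t)=\frac1{\Gamma(1-\alpha)}\Big(\frac{y(t)-y(0)}{t^\alpha}+\alpha\int_0^t\frac{y(t)-y(s)}{(t-s)^{1+\alpha}}\dd s\Big).
\end{equation}
For $0<\alpha\le1$, the kernel of $I^\alpha$ is nonincreasing and $1/2\le\Gamma(1+\alpha)\le1$. Hence
\begin{equation}\label{eq:IM}
I^\alpha|g|(t)\le2t^\alpha\,\bM g(t).
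\end{equation}

For $\alpha>0$ and $b\in L_\infty(0,T)$, define
\begin{equation}\label{eq:Gb}
G[b]=\sum_{j\ge0}(-I^\alpha b)^jI^\alpha .
\end{equation}
The $j$th term is dominated by $\|b\|_\infty^jI^{(j+1)\alpha}$, so the series converges in operator norm on $L_r(0,T)$ for $1\le r\le\infty$. The function $y=G[b]g$ is the unique integrable solution of $y=I^\alpha(g-by)$. Uniqueness gives
\begin{equation}\label{eq:resolvent}
G[b]-G[\tilde b]=G[\tilde b]\,(\tilde b-b)\,G[b].
\end{equation}
In particular, $G[b_n]\to G[b]$ strongly on $L_2(0,T)$ if $b_n\to b$ boundedly and pointwise.

\smallskip
$\bullet$ \textbf{Operators in space.}
A \emph{L\'evy symbol} is a continuous function $m:\R^d\to\bC$ such that, for each $r>0$, $e^{-rm}$ is the Fourier transform of a positive measure of mass at most one. Equivalently \cite{Sato},
\[
m(\xi)=c-i\mathrm{b}\cdot\xi+\mathrm{a}\xi\cdot\xi+\int_{\R^d}\big(1-e^{iy\cdot\xi}+iy\cdot\xi\,1_{|y|\le1}\big)\,\nu(\mathrm{d}y),
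\]
where $c\ge0$, $\mathrm{b}\in\R^d$, $\mathrm{a}$ is a nonnegative definite matrix, and $\nu$ is a L\'evy measure. We have $\re m\ge0$, and $\overline m$ and $1+m$ are again L\'evy symbols.

For $1<p<\infty$, let $-m(D)$ be the generator on $L_p$ of the corresponding convolution semigroup $e^{-rm(D)}$. On Schwartz functions, $m(D)$ is the Fourier multiplier with symbol $m$. For $\lambda>0$, the operator $\lambda(\lambda+m(D))^{-1}$ is a convolution with a positive measure of mass at most one. We put $\cR=(1+m(D))^{-1}$ and
\[
m_n=n(1-e^{-m/n}),\qquad\text{so that}\qquad |m_n|\le|m|,\quad m_n\to m .
\]
For $v\in L_p$,
\begin{equation}\label{eq:domain}
\liminf_{n\to\infty}\|m_n(D)v\|_{L_p}<\infty\ \Longrightarrow\ v\in\operatorname{Dom}m(D)\ \text{ and }\ m_n(D)v\to m(D)v .
\end{equation}
Indeed, let $g$ be a weak limit point of $m_n(D)v$. Then $\cR g=m(D)\cR v=v-\cR v$, so $v$ lies in the range of $\cR$.

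An \emph{admissible family} is a Borel function $\psi$ on $(0,T)\times\R^d$ such that each $\psi(t,\cdot)$ is a L\'evy symbol and $\psi(t,\xi)/(1+|\xi|^2)$ is bounded. This bound enters none of our estimates.

\begin{assumption}[\textbf{Ellipticity}]\label{ass}
There is $\delta\in(0,1]$ with the following property. For each $\xi\in\R^d$ there is a real number $\theta(\xi)$ with $|\theta(\xi)|\le(1-\alpha)\pi/2$ such that
\[
\delta|m(\xi)|\le\re\big(e^{i\theta(\xi)}\psi(t,\xi)\big),\qquad |\psi(t,\xi)|\le\delta^{-1}|m(\xi)|\qquad(0<t<T).
\]
\end{assumption}

\begin{remark}\label{rem:examples}
For real symbols one takes $\theta=0$, and the assumption reads $\delta m\le\psi(t,\cdot)\le\delta^{-1}m$. It holds in each of the following cases.
\begin{enumerate}[(i)]
\item $\psi=m=m_{\vec\phi}$ and $\delta=1$. The Bernstein functions are arbitrary; they may be bounded, or equal to $\log(1+\lambda)$.
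\item $m=m_{\vec\phi}$, and the diffusion part and the jump kernel of each $\phi_i(\Delta_{x_i})$ are multiplied by measurable functions $c_i(t)$ and $a_i(t,y_i)=a_i(t,-y_i)$ with values in $[\delta,\delta^{-1}]$.
\item $m=|\xi|^\sigma$, $\re\psi\ge\delta|\xi|^\sigma$ and $|\psi|\le\delta^{-1}|\xi|^\sigma$. This includes the operators of \cite{DR25} and \cite{DR26}.
\item $\alpha<1$, and $\psi=m$ is any L\'evy symbol. Take $\theta=-(1-\alpha)\arg m$ and $\delta=\cos(\alpha\pi/2)$.
\end{enumerate}
\end{remark}

\subsection{Solution spaces}
\begin{definition}
Let $m$ be a L\'evy symbol, $0<\alpha\le1$, $1<p,q<\infty$, $\gamma\in\R$, $w\in A_q$ and $0<T<\infty$.
\begin{enumerate}[(i)]
\item The space $H^{m,\gamma}_p$ has the norm $\|(1+m(D))^{\gamma/2}v\|_{L_p}$. For $\gamma\ge0$ it is the domain of this fractional power, and for $\gamma<0$ it is the completion of $L_p$. We put $\HH{\gamma}=L_{q,w}(H_p^{m,\gamma})$.
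\item For $u_0\in H^{m,\gamma}_p$, let
\begin{gather*}
K(\tau,u_0)=\inf_{v\in H_p^{m,\gamma+2}}\Big(\|u_0-v\|_{H^{m,\gamma}_p}+\tau\|m(D)v\|_{H^{m,\gamma}_p}\Big),\\
[u_0]_U=\Big(\int_0^T\big(t^{-\alpha}K(t^\alpha,u_0)\big)^qw(t)\dd t\Big)^{1/q}.
\end{gather*}
The space $U$ consists of those $u_0$ for which $[u_0]_U<\infty$. Its norm is $\|u_0\|_U=w((0,T))^{1/q}\|u_0\|_{H_p^{m,\gamma}}+[u_0]_U$.
\end{enumerate}
\end{definition}

To pose \eqref{eq:main} in these spaces, we assume that
\begin{equation}\label{eq:upper}
|\psi(t,\xi)|\le\Lambda(1+|m(\xi)|).
\end{equation}
Since $1+|m|\le\sqrt2\,|1+m|$, Corollary \ref{cor:elliptic} shows that $\psi(t,D):H_p^{m,2}\to L_p$ has norm at most $C(p)\Lambda$. Conversely, \eqref{eq:upper} is necessary for such a uniform bound, because $L_p$-multipliers are bounded functions. Conjugation with the isometry $(1+m(D))^{\gamma/2}$ realizes the same multiplier as a map $H_p^{m,\gamma+2}\to H_p^{m,\gamma}$.

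Given $f\in\HH{\gamma}$ and $u_0\in H_p^{m,\gamma}$, a \emph{solution} of \eqref{eq:main} is a function $u\in\HH{\gamma+2}$ such that
\[
u=u_0+I^\alpha\big(f-\psi(\cdot,D)u\big).
\]

\subsection{Statement of Main results}
Solvability is governed by a number that involves only scalar equations:
\begin{equation}\label{eq:kappa}
\kappa:=\sup_{\xi\in\R^d}|m(\xi)|\,\big\|G[\psi(\cdot,\xi)]\big\|_{L_2(0,T)\to L_2(0,T)}\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$, $1<p,q<\infty$, $\gamma\in\R$, $w\in A_q$ and $0<T<\infty$. Let $m$ be a L\'evy symbol, and let $\psi$ be an admissible family satisfying \eqref{eq:upper}.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:main} with $u_0=0$ has a solution for every $f\in\HH{\gamma}$ if and only if $\kappa<\infty$.
\item Let $\kappa<\infty$, $f\in\HH{\gamma}$ and $u_0\in H_p^{m,\gamma}$. Then \eqref{eq:main} has a solution if and only if $u_0\in U$. The solution is unique, and
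\begin{equation}\label{eq:est1}
\|\partial_t^\alpha u\|_{\HH{\gamma}}+\|u\|_{\HH{\gamma+2}}\le C\big(\|f\|_{\HH{\gamma}}+\|u_0\|_U\big),
\end{equation}
where $C=C(p,q,[w]_q,\Lambda,\kappa,T)$.
\item Under Assumption \ref{ass} we have $\kappa\le\delta^{-1}$, and
\begin{equation}\label{eq:est2}
\begin{aligned}
C_0^{-1}\big(\|f\|_{\HH{\gamma}}+[u_0]_U\big)&\le\|\partial_t^\alpha u\|_{\HH{\gamma}}+\|m(D)u\|_{\HH{\gamma}}\\
&\le C_0\big(\|f\|_{\HH{\gamma}}+[u_0]_U\big),
\end{aligned}
\end{equation}
where $C_0=C_0(p,q,[w]_q,\delta)$. In particular, $C_0$ is independent of $d$, $m$, $\alpha$, $\gamma$ and $T$.
\end{enumerate}
\end{theorem}

The second theorem shows that part (iii) fails for every $\alpha\in(1,2)$, already for $\partial_t^\alpha u=a(t)\Delta u+f$.

\begin{theorem}\label{thm:counter}
Let $1<\alpha<2$. There are numbers $0<a_1<a_2$, depending only on $\alpha$, with the following property. For every real unbounded L\'evy symbol $m$ and every $0<T<\infty$, there is a measurable function $a:(0,T)\to\{a_1,a_2\}$ such that, for any $1<p,q<\infty$ and any integer $k\ge0$, no constant $C$ satisfies
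\begin{equation}\label{eq:false}
\|u\|_{L_q(L_p)}\le C\|\partial_t^\alpha u+a(t)m(D)u\|_{L_q(H_p^{m,2k})}
\end{equation}
for all $u=I^\alpha g$ with $g\in L_\infty(H_p^{m,2k+2})$. Here $\partial_t^\alpha u=g$.
\end{theorem}

\begin{remark}
(i) Let $w=1$. The substitution $\tau=t^\alpha$ gives
\[
[u_0]_U^q=\frac1\alpha\int_0^{T^\alpha}\big(\tau^{-1+\frac1{\alpha q}}K(\tau,u_0)\big)^q\,\frac{\mathrm{d}\tau}{\tau}.
\]
If $\alpha q>1$, then $U=(H_p^{m,\gamma},H_p^{m,\gamma+2})_{1-1/(\alpha q),q}$, and the interpolation norm controls $[u_0]_U$ uniformly in $T$. For $m=m_{\vec\phi}$, this is the Besov space $B^{\vec\phi,\gamma+2-2/(\alpha q)}_{p,q}$ by \cite[Corollary 5.6]{CKPS}. Thus \cite[Theorem 2.10]{CKPS} is contained in the case $\psi=m=m_{\vec\phi}$, $w=1$.

If $\alpha q<1$, then $U=H_p^{m,\gamma}$. In the critical case $\alpha q=1$, which is set aside in \cite[Remark 2.11]{CKPS}, the exact condition on $u_0$ is the Dini condition $\int_0^1K(\tau,u_0)^q\,\mathrm{d}\tau/\tau<\infty$.

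(ii) For a constant $b$ with $\re b\ge0$, the Laplace transform gives
\[
\Big(\sup_{T>0}\|G[b]\|_{2\to2}\Big)^{-1}=\inf_{\re z>0}|z^\alpha+b|=\max_{|\theta|\le(1-\alpha)\pi/2}\re(e^{i\theta}b).
\]
Hence, by Theorem \ref{thm:maxreg}, for time-independent $\psi$ the lower bound in Assumption \ref{ass} is necessary for an estimate of $m(D)u$ that is uniform in $T$.
\end{remark}

\section{Comparison Estimates for Commuting Positive Operators}\label{sec:comparison}

In this section, $\Omega$ is a $\sigma$-finite measure space. Operators on $\Omega$ are linear and act boundedly and consistently on all the spaces $L_r(\Omega)$, $1<r<\infty$. An operator is positive if it preserves nonnegative functions.

\begin{theorem}\label{thm:PQ}
Let $P$ and $Q$ be commuting positive operators. Suppose that $\|P\|_{r\to r}\le1$ and $\|Q\|_{r\to r}\le\rho<1$ for all $1<r<\infty$. Then, for $1<p<\infty$,
\[
\|(1-P)(1-Q)^{-1}\|_{p\to p}\le C(p)\,\|(1-P)(1-Q)^{-1}\|_{2\to2}.
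\]
\end{theorem}

Before proving the theorem, we draw two consequences.

\begin{corollary}\label{cor:R}
Let $P$ be a positive operator with $\|P\|_{r\to r}\le1$ for all $r$. Let $R_\lambda$, $\lambda\ge0$, be positive operators commuting with $P$. Suppose that, for each $\lambda>0$,
\[
R_0-R_\lambda=\lambda R_\lambda R_0,\qquad \sup_{1<r<\infty}\|\lambda R_\lambda\|_{r\to r}<1 .
\]
Then $\|(1-P)R_0\|_{p\to p}\le C(p)\|(1-P)R_0\|_{2\to2}$ for $1<p<\infty$.
\end{corollary}

\begin{proof}
For $Q=\lambda R_\lambda$ we have $(1-Q)^{-1}=1+\lambda R_0$. Apply Theorem \ref{thm:PQ}, divide by $\lambda$, and let $\lambda\to\infty$.
\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $1<p<\infty$, and let $m,\tilde m$ be L\'evy symbols with $|m|\le N|\tilde m|$. Then every $v$ in the $L_p$-domain of $\tilde m(D)$ lies in that of $m(D)$, and
\[
\|m(D)v\|_{L_p}\le C(p)N\|\tilde m(D)v\|_{L_p}.
\]
\end{corollary}

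\begin{proof}
Let $\varepsilon>0$. Apply Corollary \ref{cor:R} with $P=e^{-m(D)/n}$ and $R_\lambda=(\lambda+\varepsilon+\tilde m(D))^{-1}$. Since $|m_n|\le N|\varepsilon+\tilde m|$, Plancherel's theorem gives $\|m_n(D)R_0\|_{2\to2}\le N$. Therefore
\[
\|m_n(D)v\|_{L_p}\le C(p)N\|(\varepsilon+\tilde m(D))v\|_{L_p}.
\]
Let $\varepsilon\to0$ and use \eqref{eq:domain}.
\end{proof}

For an operator $Q$ of norm less than one, put $(1-Q)^z=\sum_{j\ge0}\binom zj(-Q)^j$. This is an entire function of $z$, and $(1-Q)^{z+z'}=(1-Q)^z(1-Q)^{z'}$. The next lemma is a standard application of transference.

\begin{lemma}\label{lem:BIP}
Let $1<r<\infty$, and let $Q$ be positive with $\|Q\|_{r\to r}\le\rho$, where $0<\rho<1$. Then $\|(1-Q)^{is}\|_{r\to r}\le C(r)e^{2|s|}$ for all $s\in\R$.
\end{lemma}

\begin{proof}
We use two known results.
\begin{itemize}
\item Transference \cite{CRW}: if $S$ is a positive contraction of $L_r(\Omega)$ and $(c_j)_{j\ge0}\in\ell_1$, then $\|\sum_jc_jS^j\|_{r\to r}$ is at most the norm of convolution with $(c_j)$ on $\ell_r(\mathbb Z)$.
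\item The Marcinkiewicz theorem on $\mathbb Z$ \cite{EG}: this convolution norm is at most $C(r)\sup_{0<|\vartheta|\le\pi}(|\chi(\vartheta)|+|\vartheta\chi'(\vartheta)|)$, where $\chi(\vartheta)=\sum_jc_je^{ij\vartheta}$ is assumed to be of class $C^1$.
\end{itemize}
Take $S=Q/\rho$ and $\chi(\vartheta)=(1-\rho e^{i\vartheta})^{is}$. The number $1-\rho e^{i\vartheta}$ has positive real part and modulus at least $|\vartheta|/\pi$. Hence $|\chi(\vartheta)|+|\vartheta\chi'(\vartheta)|\le(1+\pi|s|)e^{\pi|s|/2}\le Ce^{2|s|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PQ}]
Replacing $P$ by $\rho P$ and letting $\rho\uparrow1$ at the end, we may assume that $\|P\|_{r\to r}\le\rho$ for all $r$ as well. Put
\[
F(z)=(1-P)^z(1-Q)^{-z},\qquad N=\|F(1)\|_{2\to2}>0 .
\]
Since $P$ and $Q$ commute, $F(k+is)=F(1)^kF(is)$ for every positive integer $k$. By Lemma \ref{lem:BIP},
\begin{equation}\label{eq:lines}
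\|F(is)\|_{r\to r}\le C(r)e^{4|s|},\qquad \|F(k+is)\|_{2\to2}\le CN^ke^{4|s|}.
\end{equation}
Choose $k=k(p)\ge2$ so large that the relation
\[
\frac1p=\Big(1-\frac1k\Big)\frac1r+\frac1k\cdot\frac12
\]
defines an exponent $r\in(1,\infty)$. This is possible because $r\to p$ as $k\to\infty$.

Let $\Phi(z)=e^{(z-1)^2}N^{-z}F(z)$. Since $F(x+is)=F(x)F(is)$, the function $\Phi$ is bounded and analytic on the strip $0\le\re z\le k$, with values in the bounded operators on $L_2(\Omega)$. By \eqref{eq:lines},
\[
\sup_{s\in\R}\|\Phi(is)\|_{r\to r}\le C(r),\qquad \sup_{s\in\R}\|\Phi(k+is)\|_{2\to2}\le C(k).
\]
Stein's interpolation theorem \cite{Stein56} gives $\|\Phi(1)\|_{p\to p}\le C(r)^{1-1/k}C(k)^{1/k}$. As $\Phi(1)=N^{-1}F(1)$, this is the assertion.
\end{proof}

\section{Maximal Regularity Estimates in Weighted Mixed-Norm Spaces}\label{sec:maxreg}

Throughout this section, $0<\alpha\le1$, $m$ is a L\'evy symbol, and $\psi$ is an admissible family. No relation between $m$ and $\psi$ is assumed. Let $\Omega=(0,T)\times\R^d$. For $\lambda\ge0$ and $f\in L_2(\Omega)$, define
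\[
\widehat{\cG_\lambda f}(\cdot,\xi)=G[\lambda+\psi(\cdot,\xi)]\hat f(\cdot,\xi),\qquad \cG=\cG_0 .
\]
Lemma \ref{lem:positive} shows that these operators are well defined and extend to $L_1(L_p)$, which contains $L_{q,w}(L_p)$.

\begin{theorem}\label{thm:maxreg}
Let $1<p,q<\infty$ and $w\in A_q$. Let $\mathcal N$ be the least constant such that every $f\in L_{q,w}(L_p)$ satisfies
\[
\cG f\in L_{q,w}(H_p^{m,2}),\qquad \|m(D)\cG f\|_{L_{q,w}(L_p)}\le\mathcal N\|f\|_{L_{q,w}(L_p)},
\]
with $\mathcal N=\infty$ if there is no such constant. Then
\[
C^{-1}\kappa\le\mathcal N\le C\kappa,\qquad C=C(p,q,[w]_q).
\]
\end{theorem}

The proof follows three lemmas. For a constant $\lambda\ge0$, the operator $G[\lambda]$ is the convolution with a kernel $k_\lambda$. By \eqref{eq:Gb}, $\lambda k_\lambda(t)=-\frac{\mathrm{d}}{\mathrm{d}t}E_\alpha(-\lambda t^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. For $\alpha\le1$, the function $x\mapsto E_\alpha(-x)$ is completely monotone \cite{Pollard}, and hence strictly positive. Thus
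\begin{equation}\label{eq:klambda}
k_\lambda\ge0,\qquad \lambda\int_0^Tk_\lambda\dd t=1-E_\alpha(-\lambda T^\alpha)<1 .
\end{equation}

\begin{lemma}\label{lem:positive}
For $\lambda\ge0$ and $\xi\in\R^d$, we have $|G[\lambda+\psi(\cdot,\xi)]g|\le G[\lambda]|g|$. Moreover, $\cG_\lambda$ extends to a positive operator on $L_1(L_p)$ for each $1<p<\infty$, and
\begin{equation}\label{eq:domination}
\|\cG_\lambda f(t)\|_{L_p}\le\int_0^tk_\lambda(t-s)\|f(s)\|_{L_p}\dd s\qquad\text{for a.e. }t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_n=n(1-e^{-\psi/n})$. By \eqref{eq:resolvent} and \eqref{eq:klambda},
\begin{equation}\label{eq:neumann}
G[\lambda+\psi_n(\cdot,\xi)]=\sum_{j\ge0}\big(nG[\lambda+n]\,e^{-\psi(\cdot,\xi)/n}\big)^jG[\lambda+n].
\end{equation}
For $\psi=0$, the sum equals $G[\lambda]$. Since $|e^{-\psi/n}|\le1$, a termwise comparison gives $|G[\lambda+\psi_n(\cdot,\xi)]g|\le G[\lambda]|g|$. Letting $n\to\infty$ proves the first claim. In particular, $\cG_\lambda$ is bounded on $L_2(\Omega)$.

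Let $\Pi_nf(t)=e^{-\psi(t,D)/n}f(t)$. For each $t$ this is a positive contraction of $L_p$. It preserves measurability in $t$, by Plancherel's theorem, density, and Pettis' theorem. Put
\[
\cG_\lambda^n=\sum_{j\ge0}\big(nG[\lambda+n]\Pi_n\big)^jG[\lambda+n].
\]
This operator is positive, and the same termwise comparison shows that it satisfies \eqref{eq:domination}. On the Fourier side it acts by \eqref{eq:neumann}. Hence $\cG^n_\lambda f\to\cG_\lambda f$ in $L_2(\Omega)$ for $f\in L_2(\Omega)$, by dominated convergence in $\xi$. Passing to an a.e.\ convergent subsequence and using Fatou's lemma, we obtain positivity and \eqref{eq:domination} for $f\in L_2(\Omega)\cap L_1(L_p)$. Such functions are dense in $L_1(L_p)$.
\end{proof}

By the same density, identities between bounded operators on $L_1(L_p)$ can be checked on the Fourier side. In particular, $\cG_\lambda$ commutes with spatial convolutions by finite measures, and \eqref{eq:resolvent} gives
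\begin{equation}\label{eq:Gresolvent}
\cG-\cG_\lambda=\lambda\cG_\lambda\cG .
\end{equation}

In the next two lemmas, $(X,S)$ denotes either of the pairs
\begin{equation}\label{eq:pairs}
\big(L_p,\ m_n(D)\cG\big)\qquad\text{or}\qquad\big(\bC,\ G[\psi(\cdot,\xi)]\big),
\end{equation}
with $n$ or $\xi$ fixed. By Lemma \ref{lem:positive},
\begin{equation}\label{eq:crude}
\|Sf\|_X\le c\,I^\alpha\|f\|_X,
\end{equation}
where $c=2n$ or $c=1$. We use \eqref{eq:crude} only qualitatively.

For an interval $J=(t_0,t_0+h)\subset\R$, put $3J=(t_0-h,t_0+2h)$ and
\[
\mathcal A_JV=\frac1h\int_{t_0-3h}^{t_0+h}V(s)\dd s+\alpha(2h)^\alpha\int_{-\infty}^{t_0-3h}\frac{V(s)}{(t_0-h-s)^{1+\alpha}}\dd s .
\]
The kernel of $\mathcal A_J$ is nondecreasing on $(-\infty,t_0+h)$, is at most $1/h$, and has integral $5$. Therefore, for $V\ge0$,
\begin{equation}\label{eq:AJ}
\mathcal A_JV\le5\,\bM V(t_0+h),\qquad \mathcal A_JV\le\frac1h\int_{-\infty}^{t_0+h}V\dd s .
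\end{equation}

\begin{lemma}\label{lem:local}
If $f\in L_1(X)$ vanishes on $3J$, then $V=\|Sf\|_X$ satisfies $V\le\mathcal A_JV$ a.e.\ on $J$.
\end{lemma}

\begin{proof}
Let $\eta$ be the continuous function that equals $1$ on $J$, vanishes outside $3J$, and is linear in between. Its Lipschitz constant is $1/h$. Put $C_\eta v=\eta'v$ if $\alpha=1$, and
\[
C_\eta v(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^t\frac{\eta(t)-\eta(s)}{(t-s)^{1+\alpha}}v(s)\dd s\qquad\text{if }\alpha<1 .
\]
Then $\eta I^\alpha F=I^\alpha(\eta F+C_\eta I^\alpha F)$. For $F\in C_c^\infty(0,T)$ this follows from \eqref{eq:marchaud} or the product rule, and for integrable $F$ it follows by density. Applying it with $F=g-bG[b]g$, we obtain
\[
\eta\,G[b]g=G[b]\big(\eta g+C_\eta G[b]g\big).
\]
The same identity therefore holds with $\cG$ in place of $G[b]$. We use it with $g=m_n(D)f$ for the first pair in \eqref{eq:pairs}, and with $g=f$ for the second. In both cases $\eta g=0$. Lemma \ref{lem:positive} now gives
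\[
V\le I^\alpha\|C_\eta Sf\|_X\qquad\text{a.e. on }J\cap(0,T).
\]

If $\alpha=1$, this proves the lemma. If $\alpha<1$, it gives $V(t)\le\int_0^tW(t,s)V(s)\dd s$ for a.e.\ $t\in J\cap(0,T)$, where
\[
W(t,s)=\frac{\alpha\sin\pi\alpha}{\pi}\int_s^t(t-r)^{\alpha-1}\frac{|\eta(r)-\eta(s)|}{(r-s)^{1+\alpha}}\dd r .
\]
The Lipschitz bound and the beta integral give $W(t,s)\le\alpha/h$. If $s<t_0-3h$, only $r>t_0-h$ contributes, and so
\[
W(t,s)\le\frac{\sin\pi\alpha}{\pi}\,\frac{(2h)^\alpha}{(t_0-h-s)^{1+\alpha}}\le\frac{\alpha(2h)^\alpha}{(t_0-h-s)^{1+\alpha}}.
\]
Thus $W(t,\cdot)$ is bounded by the kernel of $\mathcal A_J$.
\end{proof}

\begin{lemma}\label{lem:extrap}
Let $1<q_0,q<\infty$, $w_0\in A_{q_0}$ and $w\in A_q$. If $S$ has norm $N$ on $L_{q_0,w_0}(X)$, then its norm on $L_{q,w}(X)$ is at most $C(q_0,[w_0]_{q_0},q,[w]_q)N$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose that, for some $r>1$,
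\begin{equation}\label{eq:Hr}
\fint_J\|S(f1_J)\|_X\dd t\le N_1\Big(\fint_J\|f\|_X^r\dd t\Big)^{1/r}
\end{equation}
for all $f\in L_r(X)$ and all bounded intervals $J$. We claim that, if $q>r$ and $w\in A_{q/r}$, then $S$ has norm at most $C(q,r,[w]_{q/r})N_1$ on $L_{q,w}(X)$.

Let $f\in L_{q,w}(X)\subset L_r(X)$. Put $V=\|Sf\|_X$ and $F=N_1(\bM\|f\|_X^r)^{1/r}$. By \eqref{eq:crude} and \eqref{eq:IM}, $V$ is integrable and belongs to $L_q(\R,w\dd t)$. Fix $\lambda>0$ and $0<\varepsilon\le1/3$. The set $\{\bM V>\lambda\}$ is open and bounded, and it contains $\{V>7\lambda\}$ up to a null set.

Let $J=(t_0,t_0+h)$ be a component of this open set that contains a point where $F\le\varepsilon\lambda$. Then $\bM V(t_0+h)\le\lambda$. Put
\[
V_1=\|S(f1_{3J})\|_X,\qquad V_2=\|S(f1_{\R\setminus3J})\|_X .
\]
By \eqref{eq:Hr}, $\fint_{3J}V_1\le\varepsilon\lambda$. By \eqref{eq:crude}, $V_1=0$ to the left of $3J$. Since $V_2\le V+V_1$, Lemma \ref{lem:local} and \eqref{eq:AJ} give
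\[
V\le V_1+\mathcal A_JV+\mathcal A_JV_1\le V_1+5\lambda+3\varepsilon\lambda\le V_1+6\lambda\qquad\text{a.e. on }J .
\]
Chebyshev's inequality yields $|J\cap\{V>7\lambda\}|\le3\varepsilon|J|$. Using \eqref{eq:RH} and summing over such components, we get
\[
w(\{V>7\lambda\})\le C\varepsilon^{1/s'}w(\{\bM V>\lambda\})+w(\{F>\varepsilon\lambda\}).
\]
Integration against $q\lambda^{q-1}\dd\lambda$ gives, with norms in $L_q(\R,w\dd t)$,
\[
7^{-q}\|V\|^q\le C\varepsilon^{1/s'}\|\bM V\|^q+\varepsilon^{-q}\|F\|^q .
\]
We have $\|\bM V\|\le C\|V\|<\infty$ and $\|F\|\le CN_1\|f\|_{L_{q,w}(X)}$. For small $\varepsilon$, the first term on the right is absorbed, and the claim follows.

\textbf{Step 2.} Let $s_0$ be the exponent in \eqref{eq:RH} for $w_0$, and put $r_0=q_0s_0'$. H\"older's inequality, the $A_{q_0}$ condition, and the hypothesis give
\[
\fint_J\|S(f1_J)\|_X\dd t\le[w_0]_{q_0}^{1/q_0}N\Big(\frac1{w_0(J)}\int_J\|f\|_X^{q_0}w_0\dd t\Big)^{1/q_0}.
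\]
By H\"older's inequality and \eqref{eq:RH}, this implies \eqref{eq:Hr} with $r=r_0$ and $N_1=CN$. By Step 1, $S$ has norm at most $CN$ on $L_r(X)$ for each $r>r_0$.

\textbf{Step 3.} By \eqref{eq:Gb}, the adjoint of $S$, conjugated by the reflection $t\mapsto T-t$, is again of the form \eqref{eq:pairs}. It corresponds to $p'$, $\overline m$ and $\overline{\psi(T-t,\xi)}$. Call it $\tilde S$. For each $r>r_0$, it has norm at most $CN$ on $L_{r'}(X^*)$, and so satisfies \eqref{eq:Hr} with the exponent $r'$. Since $r'$ can be arbitrarily close to $1$, Step 1 bounds $\tilde S$ on $L_\rho(X^*)$ for every $1<\rho<\infty$.

By duality, $S$ has norm at most $CN$ on $L_r(X)$ for every $1<r<\infty$, where $C=C(r,q_0,[w_0]_{q_0})$. Hence \eqref{eq:Hr} holds for every $r>1$. Choose $r\in(1,q)$ with $w\in A_{q/r}$ and apply Step 1 once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maxreg}]
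\textbf{Step 1} (Upper bound).
Let $\kappa<\infty$. Since $|m_n|\le|m|$, Plancherel's theorem shows that $m_n(D)\cG$ has norm at most $\kappa$ on $L_2(\Omega)$. By Lemma \ref{lem:positive}, \eqref{eq:klambda} and \eqref{eq:Gresolvent}, Corollary \ref{cor:R} applies on $\Omega$ with $P=e^{-m(D)/n}$ and $R_\lambda=\cG_\lambda$. Hence $m_n(D)\cG$ has norm at most $C(p)\kappa$ on $L_p(\Omega)=L_p(L_p)$. Lemma \ref{lem:extrap} gives
\[
\|m_n(D)\cG f\|_{L_{q,w}(L_p)}\le C(p,q,[w]_q)\,\kappa\,\|f\|_{L_{q,w}(L_p)}.
\]
By Fatou's lemma and \eqref{eq:domain}, $\cG f(t)\in H_p^{m,2}$ for a.e.\ $t$, and the same bound holds for $m(D)\cG f$. Finally, \eqref{eq:domination} and \eqref{eq:IM} give
\begin{equation}\label{eq:lower-order}
\|\cG f\|_{L_{q,w}(L_p)}\le C(q,[w]_q)\,T^\alpha\|f\|_{L_{q,w}(L_p)}.
\end{equation}
Thus $\mathcal N\le C\kappa$.

\textbf{Step 2} (Lower bound).
Let $\mathcal N<\infty$ and $g,h\in L_\infty(0,T)$. The map
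\[
\varphi\mapsto\int_0^Tm(D)\cG(g\otimes\varphi)(t)\,h(t)\dd t
\]
has norm at most $\mathcal N\|g\|_{L_{q,w}}\|h\|_{L_{q',w^{1-q'}}}$ on $L_p$. On Schwartz functions it is the Fourier multiplier with the continuous symbol
\[
m(\xi)\int_0^T\big(G[\psi(\cdot,\xi)]g\big)(t)\,h(t)\dd t .
\]
The supremum of an $L_p$-multiplier does not exceed its operator norm. Taking the supremum over $g$ and $h$, we find that $m(\xi)G[\psi(\cdot,\xi)]$ has norm at most $\mathcal N$ on $L_{q,w}(\bC)$, for every $\xi$. Lemma \ref{lem:extrap}, applied to the second pair in \eqref{eq:pairs}, gives $\kappa\le C\mathcal N$.
\end{proof}

\section{Trace and Extension Theorem}\label{sec:trace}

In this section $\gamma=0$, and we write $A=m(D)$.

\begin{theorem}\label{thm:trace}
Let $0<\alpha\le1$, $1<p,q<\infty$, $w\in A_q$ and $u_0\in L_p$.
\begin{enumerate}[(i)]
\item If $u=u_0+I^\alpha g$ with $u\in L_{q,w}(H^{m,2}_p)$ and $g\in L_{q,w}(L_p)$, then
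\[
[u_0]_U\le C(q,[w]_q)\|g\|_{L_{q,w}(L_p)}+\|Au\|_{L_{q,w}(L_p)}.
\]
\item If $u_0\in U$, then $v(t)=(1+t^\alpha A)^{-1}u_0$ satisfies $\|v(t)\|_{L_p}\le\|u_0\|_{L_p}$ and $v=u_0+I^\alpha g$, where
\[
\|g\|_{L_{q,w}(L_p)}\le\|Av\|_{L_{q,w}(L_p)}\le2[u_0]_U .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use $u(t)$ as a competitor in the definition of $K(t^\alpha,u_0)$. By \eqref{eq:IM},
\[
t^{-\alpha}K(t^\alpha,u_0)\le2\,\bM\big(\|g\|_{L_p}\big)(t)+\|Au(t)\|_{L_p}.
\]
The weighted maximal inequality gives the claim.

(ii) For $\tau>0$, the operators $(1+\tau A)^{-1}$ and $\tau A(1+\tau A)^{-1}$ have norms at most $1$ and $2$, respectively. Hence $\|v(t)\|_{L_p}\le\|u_0\|_{L_p}$, and
\[
\|Av(t)\|_{L_p}\le2t^{-\alpha}\|u_0-z\|_{L_p}+\|Az\|_{L_p}\qquad(z\in H_p^{m,2}).
\]
This gives $\|Av\|_{L_{q,w}(L_p)}\le2[u_0]_U$. For $0\le s<t$, the resolvent identity reads
\[
v(t)-v(s)=-(t^\alpha-s^\alpha)(1+s^\alpha A)^{-1}Av(t),
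\]
and so
\begin{equation}\label{eq:increment}
\|v(t)-v(s)\|_{L_p}\le(t^\alpha-s^\alpha)\|Av(t)\|_{L_p}.
\end{equation}

Suppose first that $u_0\in H_p^{m,2}$. Then $\|Av(t)\|_{L_p}\le\|Au_0\|_{L_p}$, so $v$ is absolutely continuous on $[0,T]$. It is also smooth on $(0,T]$. Thus $v=u_0+I^\alpha g$, where $g$ is given by \eqref{eq:marchaud} if $\alpha<1$, and $g=v'$ if $\alpha=1$. In both cases, \eqref{eq:increment} yields
\begin{equation}\label{eq:gv}
\|g(t)\|_{L_p}\le\|Av(t)\|_{L_p}\,\partial_t^\alpha(t^\alpha)=\Gamma(1+\alpha)\|Av(t)\|_{L_p}\le\|Av(t)\|_{L_p}.
\end{equation}

For general $u_0\in U$, let $v_\varepsilon$ and $g_\varepsilon$ correspond to the datum $(1+\varepsilon A)^{-1}u_0$. Then $Av_\varepsilon=(1+\varepsilon A)^{-1}Av$ tends to $Av$ in $L_{q,w}(L_p)$ as $\varepsilon\to0$, by dominated convergence. By \eqref{eq:gv}, applied to differences, $g_\varepsilon$ converges in the same space. Its limit $g$ has the required properties.
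\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By means of the isometry $(1+m(D))^{\gamma/2}$, we may assume that $\gamma=0$. We abbreviate $\psi(\cdot,D)u$ by $\psi u$. For $u\in L_1(H_p^{m,2})$, the function $\psi u$ is measurable, being the pointwise limit of $n(1-\Pi_n)u$, with $\Pi_n$ as in the proof of Lemma \ref{lem:positive}.

\smallskip
\noindent\textbf{Step 1} (Representation and uniqueness).
We claim that, for $u\in L_1(H_p^{m,2})$ and $f\in L_1(L_p)$,
\begin{equation}\label{eq:representation}
u=I^\alpha(f-\psi u)\quad\Longleftrightarrow\quad u=\cG f .
\end{equation}
Recall that $\cR=(1+m(D))^{-1}$. By Corollary \ref{cor:elliptic}, the operator $\mathcal B=\psi(\cdot,D)\cR$ is bounded on $L_1(L_p)$. The scalar identities $G[b]=I^\alpha(1-bG[b])$ and $I^\alpha=G[b](1+bI^\alpha)$ give
\[
\cR\cG=I^\alpha(\cR-\mathcal B\cG),\qquad \cR I^\alpha=\cG(\cR+\mathcal BI^\alpha)\qquad\text{on }L_1(L_p).
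\]
Moreover, $\mathcal Bu=\cR\psi u$. If $u=\cG f$, the first identity gives $\cR u=\cR I^\alpha(f-\psi u)$. If $u=I^\alpha(f-\psi u)$, the second gives $\cR u=\cG\cR f=\cR\cG f$. Since $\cR$ is injective, \eqref{eq:representation} follows. Applied to the difference of two solutions, it proves uniqueness.

\smallskip
\noindent\textbf{Step 2} (Proof of (i)).
If $\kappa<\infty$, then $\cG f$ is a solution, by Theorem \ref{thm:maxreg} and \eqref{eq:representation}. Conversely, suppose that a solution exists for every $f$. By \eqref{eq:representation}, $\cG$ maps $L_{q,w}(L_p)$ into $L_{q,w}(H_p^{m,2})$. By \eqref{eq:lower-order}, this map has a closed graph. Hence $\mathcal N<\infty$, and Theorem \ref{thm:maxreg} gives $\kappa<\infty$.

\smallskip
\noindent\textbf{Step 3} (Proof of (ii)).
If a solution exists, then $u_0\in U$ by Theorem \ref{thm:trace}(i). If $u_0\in U$, take $v$ and $g$ from Theorem \ref{thm:trace}(ii), and put
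\begin{equation}\label{eq:solution}
u=v+\cG(f-g-\psi v).
\end{equation}
By Step 2, $u$ is a solution. Estimate \eqref{eq:est1} follows from Theorems \ref{thm:maxreg} and \ref{thm:trace}, from \eqref{eq:lower-order} with $T^\alpha\le1+T$, and from the boundedness of $\psi(t,D):H_p^{m,2}\to L_p$.

\smallskip
\noindent\textbf{Step 4} (Proof of (iii)).
For $\varepsilon>0$, the kernel $e^{-\varepsilon t}t^{\alpha-1}1_{t>0}/\Gamma(\alpha)$ has the Fourier transform $(\varepsilon+i\tau)^{-\alpha}$. Its values lie in the sector $|\arg z|\le\alpha\pi/2$. Using Plancherel's theorem and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:sector}
\re\Big(e^{i\theta}\int_0^TF\,\overline{I^\alpha F}\dd t\Big)\ge0\qquad\text{for }F\in L_2(0,T),\quad|\theta|\le\frac{(1-\alpha)\pi}2 .
\end{equation}
Fix $\xi$ and $h\in L_2(0,T)$, and let $y=G[\psi(\cdot,\xi)]h$. Then $y=I^\alpha F$ with $F=h-\psi(\cdot,\xi)y$. By Assumption \ref{ass} and \eqref{eq:sector},
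\[
\delta|m(\xi)|\int_0^T|y|^2\dd t\le\re\Big(e^{i\theta(\xi)}\int_0^Th\overline y\dd t\Big)\le\|h\|_{L_2(0,T)}\|y\|_{L_2(0,T)}.
\]
Thus $\kappa\le\delta^{-1}$. Corollary \ref{cor:elliptic} also gives
\begin{equation}\label{eq:homogeneous}
\|\psi(t,D)z\|_{L_p}\le C(p)\delta^{-1}\|m(D)z\|_{L_p}\qquad(z\in H_p^{m,2}).
\end{equation}
By \eqref{eq:solution}, \eqref{eq:homogeneous} and Theorems \ref{thm:maxreg} and \ref{thm:trace}(ii),
\[
\|m(D)u\|_{L_{q,w}(L_p)}\le C(p,q,[w]_q,\delta)\big(\|f\|_{L_{q,w}(L_p)}+[u_0]_U\big).
\]
Since $\partial_t^\alpha u=f-\psi u$, the upper bound in \eqref{eq:est2} follows from \eqref{eq:homogeneous}. The lower bound follows from the same identity, \eqref{eq:homogeneous} and Theorem \ref{thm:trace}(i). \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

Let $1<\alpha<2$ and $\beta=\alpha-1$. We first construct an exponentially growing solution of a scalar equation with a positive periodic coefficient.

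\begin{lemma}\label{lem:floquet}
There are numbers $0<a_1<a_2$, a $1$-periodic step function $b:\R\to\{a_1,a_2\}$, and a continuous function $y:\R\to\R$ such that $y(0)=1$ and
\[
y(t+1)=-2y(t),\qquad y(t)=-\frac1{\Gamma(\alpha)}\int_{-\infty}^t(t-s)^\beta b(s)y(s)\dd s\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Let $Y$ be the Banach space of continuous real functions with $y(t+1)=-2y(t)$, normed by the supremum over $[0,1]$. For $0<\varepsilon<1$, let $b_\varepsilon$ be the $1$-periodic function equal to $1/\varepsilon$ on $[0,\varepsilon)$ and to $\varepsilon$ on $[\varepsilon,1)$. Elements of $Y$ decay exponentially at $-\infty$. Hence
\[
\mathcal T_\varepsilon y(t)=-\int_{-\infty}^t(t-s)^\beta b_\varepsilon(s)y(s)\dd s
\]
defines a bounded operator on $Y$. For $0\le t\le1$,
\[
\mathcal T_\varepsilon y(t)=\int_0^1\Theta(t-s)b_\varepsilon(s)y(s)\dd s,\qquad \Theta(\tau)=-\sum_{j\ge0}(-2)^{-j}(\tau+j)_+^\beta .
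\]
The function $\Theta$ has $C^\beta$-seminorm at most $2$. The sequence $2^{-j}j^\beta$, $j\ge1$, is strictly decreasing, so
\[
\vartheta:=\Theta(0)=\sum_{j\ge1}(-1)^{j-1}2^{-j}j^\beta\in(0,1/2].
\]

Let $\mathcal C$ be the set of $y\in Y$ with $y(0)=1$ and $[y]_{C^\beta([0,1])}\le8/\vartheta$. It is convex and compact. It contains the element of $Y$ that equals $1-3t$ on $[0,1]$. As $\varepsilon\to0$, uniformly for $y\in\mathcal C$,
\[
\int_0^1b_\varepsilon|y|\dd s\to1,\qquad \mathcal T_\varepsilon y(0)\to\vartheta .
\]
Fix $\varepsilon$ so that, on $\mathcal C$, the first quantity is at most $2$ and the second is at least $\vartheta/2$. Then $[\mathcal T_\varepsilon y]_{C^\beta([0,1])}\le4$. Therefore $y\mapsto\mathcal T_\varepsilon y/\mathcal T_\varepsilon y(0)$ maps $\mathcal C$ continuously into itself. By Schauder's theorem it has a fixed point $y$. The lemma holds with $b=\Gamma(\alpha)b_\varepsilon/\mathcal T_\varepsilon y(0)$.
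\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{Step 1} (Zero initial data).
Take $b$ and $y$ from Lemma \ref{lem:floquet}. On $(0,\infty)$, put $z=I^\alpha(-by)$ and $F=b(z-y)$. Then $z=I^\alpha(F-bz)$, and
\[
|z(t)-y(t)|=\frac1{\Gamma(\alpha)}\Big|\int_{-\infty}^0(t-s)^\beta b(s)y(s)\dd s\Big|\le C(1+t).
\]
Hence there is $c>0$ such that, for large $N$,
\begin{equation}\label{eq:growth}
\|z\|_{L_q(0,N)}\ge c\,2^N,\qquad \|F\|_{L_q(0,N)}\le CN^2 .
\end{equation}

\textbf{Step 2} (The coefficient).
Let $t_j=T(1-2^{-j})$ for $j\ge0$. Since $m$ is unbounded and $1/\alpha>1/2$, we can choose $\xi_j\in\R^d$ such that
\[
\lambda_j:=m(\xi_j)\ge j+1,\qquad N_j:=\lambda_j^{1/\alpha}(t_{j+1}-t_j)\ge\lambda_j^{1/2}.
\]
Put $\tau_j(t)=\lambda_j^{1/\alpha}(t-t_j)$, and define $a=b\circ\tau_j$ on $[t_j,t_{j+1})$. This function does not depend on $p$, $q$ or $k$.

Let $f_j$ equal $\lambda_jF\circ\tau_j$ on $(t_j,t_{j+1})$ and vanish elsewhere. Let $y_j=G[\lambda_ja]f_j$, which is bounded on $(0,T)$. By scaling and uniqueness on $(0,t_{j+1})$, we have $y_j=0$ on $(0,t_j)$ and $y_j=z\circ\tau_j$ on $(t_j,t_{j+1})$. Since $\lambda_j\le N_j^2$, \eqref{eq:growth} gives, for large $j$,
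\begin{equation}\label{eq:ratio}
\|y_j\|_{L_q(0,T)}\ge c\,2^{N_j}N_j^{-4}\,\|f_j\|_{L_q(0,T)},\qquad y_j\ne0 .
\end{equation}

\textbf{Step 3} (Localization in frequency).
Suppose that \eqref{eq:false} holds, and fix $j$. Take $\zeta\in L_p$ of norm one, and put $\zeta_\varepsilon(x)=\varepsilon^{d/p}\zeta(\varepsilon x)e^{i\xi_j\cdot x}$. The operator $\cR$ is the convolution with a finite positive measure $\mu$. Hence, as $\varepsilon\to0$,
\[
\|\cR\zeta_\varepsilon-(1+\lambda_j)^{-1}\zeta_\varepsilon\|_{L_p}\le\int_{\R^d}\|\zeta(\cdot-\varepsilon x')-\zeta\|_{L_p}\,\mu(\mathrm{d}x')\to0 .
\]
Consequently, $\varphi_\varepsilon=\cR^{k+1}\zeta_\varepsilon\in H_p^{m,2k+2}$ satisfies
\begin{gather*}
\|\varphi_\varepsilon\|_{L_p}\to(1+\lambda_j)^{-k-1},\qquad \|\varphi_\varepsilon\|_{H_p^{m,2k}}\to(1+\lambda_j)^{-1},\\
\|(m(D)-\lambda_j)\varphi_\varepsilon\|_{H_p^{m,2k}}\to0 .
\end{gather*}
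The function $u=y_j\otimes\varphi_\varepsilon$ is allowed in \eqref{eq:false}, and
\[
\partial_t^\alpha u+a\,m(D)u=f_j\otimes\varphi_\varepsilon+(ay_j)\otimes(m(D)-\lambda_j)\varphi_\varepsilon .
\]
Letting $\varepsilon\to0$ in \eqref{eq:false}, we obtain
\[
\|y_j\|_{L_q(0,T)}\le C(1+\lambda_j)^k\|f_j\|_{L_q(0,T)}\le C(1+N_j^2)^k\|f_j\|_{L_q(0,T)}.
\]
Since $N_j\to\infty$, this contradicts \eqref{eq:ratio}.
\end{proof}

\end{document}
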